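# Optimal Boundaries for Irreversible Investment with Stochastic Costs, without Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize optimal irreversible investment with stochastic investment costs when the running cost is not convex in capacity. Any number of diffusive factors and of capital goods is allowed. Investment may then be lumpy, and the usual reduction to a family of optimal stopping problems fails. We show that the value function is still the unique continuous solution of a nonlinear integral equation. When the goods are complements and their prices share a random component, the optimal control is unique. Moreover, the optimal feedback rule is the only threshold rule with smooth pasting, so no verification inequality has to be checked. This rule also determines the running cost. For one good and geometric Brownian factors, the rule is given by a Lipschitz surface that may be partly reflecting and partly repelling. The surface is the unique Lipschitz solution of an equation of Fredholm type with an additional single-layer term.

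## 1 Introduction

We consider a firm that expands irreversibly while market conditions and the price of capital move at random, and whose technology may have increasing returns. It faces the degenerate singular stochastic control problem

$$
V(\xi,z):=\inf_Z\mathbb E\Big[\int_0^\infty e^{-rt}c(X_t,Z_t)\,dt+\int_{[0,\infty)}e^{-rt}P(\xi_t)\cdot dZ_t\Big].\tag{1.1}
$$

Here $\xi_t=(X_t,Y_t)$ is an uncontrolled diffusion in $\mathbb R^{d+1}$, $Z$ is a nondecreasing vector of $n$ capacities, and $P$ is the vector of their prices. The function $c(x,\cdot)$ is not assumed convex.

Our starting point is the work of De Angelis, Federico and Ferrari [6] on one good, two independent scalar factors and a convex cost. They prove that the optimal control reflects the state at a surface. Its level curves solve nonlinear Fredholm equations, uniquely among continuous monotone curves lying on one side of the myopic threshold. Like most of the theory (see [1], [2], [12], [15], [20]), their method rests on convexity. Convexity allows each unit of capacity to be bought separately, so that $V_z$ is the value of an optimal stopping problem. Other multidimensional results concern a single stopping problem ([3], [4], [5]) or concave revenues ([11] and, recently, [14]).

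Without convexity the units cannot be separated, because their individual stopping times need not be ordered. Dixit [9] solved a model with one multiplicative shock, in which the range of increasing returns is crossed by a jump. De Angelis, Ferrari and Moriarty [7], [8] studied non-convex models driven by one Ornstein–Uhlenbeck process or one Brownian motion. They found that the link with optimal stopping can break down and that boundaries can be repelling. They also observed that this setting seemed to require a separate study of each case. We know of no earlier characterization of the optimal boundary of a non-convex problem of this kind with several factors.

We replace the stopping problems by the following construction. Let $k$ be the user cost of capital, whose present value is $P$, and put $g(\xi,z):=c(x,z)+k(\xi)\cdot z$. A *rule* $m$ assigns to each state and capacity a target $m(\xi,z)\ge z$. We attach to it the function

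$$
w_m(\xi,z):=\mathbb E\int_0^\infty e^{-rt}g\big(\xi_t,m(\xi_t,z)\big)\,dt\tag{1.2}
$$

and the integral equation

$$
w_m\big(\xi,m(\xi,z)\big)=w_m(\xi,z)\qquad\text{for all }(\xi,z).\tag{1.3}
$$

The capacity $z$ is frozen in (1.2), so only the law of the uncontrolled diffusion enters. The function $w_m(\cdot,z)$ is always $C^1$. Hence (1.3) expresses value matching together with smooth pasting.

Our results are the following.

*i)* For arbitrary costs that are Lipschitz in capacity, $V+P\cdot z$ has the form (1.2), and it is the unique continuous solution of a closed integral equation (Theorem 3.2).

*ii)* Suppose that the goods are complements and that $Y$ raises all user costs. Then (1.3) has exactly one solution among threshold rules, up to null sets, and this solution is optimal (Theorem 4.3). Candidates need not be continuous, and they are not compared with a myopic threshold.

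*iii)* For one good and geometric Brownian factors, the optimal boundary is a Lipschitz surface. It is the unique Lipschitz solution of an equation imposed on the surface alone (Theorem 4.7). This is the equation of [6] with one new term, carried by the repelling part of the surface.

*iv)* In the setting of *ii)*, the optimal control is unique from every initial state, and the optimal rule identifies the running cost (Theorem 5.1 and Corollary 5.2).

Formula (1.2) is an analogue of the early exercise premium formula [19]. Our uniqueness proof differs from the stopping argument of [19, Sec. 25] used in [6]. It follows the principle from mechanism design that monotonicity and an envelope formula imply optimality [18]. Kruse and Strack [16] applied this principle to the stopping of scalar diffusions, where they obtained an integral equation and a uniqueness result for the inverse problem. The main new step here is Lemma 4.4, an envelope formula for merely measurable rules, proved by a Cameron–Martin shift of the price. We also use lattice arguments of Topkis [21] and controls acting at Poisson times, as in [10].

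Capacity is bounded throughout, as in [7], [8], and the diffusion is nondegenerate with Lipschitz coefficients. Our hypotheses therefore do not contain all those of [6]. The models of [7], [8] are covered by *i)* but not in general by *ii)*. We do not study regularity of the surface beyond Lipschitz continuity.

Section 2 describes the model and Section 3 proves the representation of the value function. Section 4 characterizes the optimal boundary, and Section 5 constructs the optimal control. The Appendix contains two facts from linear theory.

## 2 The Non-Convex Irreversible Investment Problem

Let $B=(B^0,B')$ be a Brownian motion in $\mathbb R\times\mathbb R^d$, $d\ge1$, with its augmented filtration, and let $r>0$. The model has four ingredients.

1. The market factors $X$ take values in $\mathbb R^d$ and solve
$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB'_t,\qquad X_0=x.$$

2. A real price index $Y$, to be thought of as a logarithmic price, solves
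$$dY_t=\beta(X_t,Y_t)\,dt+\gamma(X_t)\cdot dB'_t+\sigma_0(X_t)\,dB^0_t,\qquad Y_0=y.$$
We write $\xi=(x,y)$ and $\xi_t=(X_t,Y_t)$. The process started from $\xi^h:=(x,y+h)$ is $\xi^h_t=(X_t,Y^h_t)$. The generator is $\mathbb L$, and $Rf(\xi):=\mathbb E\int_0^\infty e^{-rt}f(\xi_t)\,dt$.

3. Capacities lie in $K:=\prod_{i=1}^n[0,\bar z_i]$, which carries the coordinatewise order and the $\ell^1$ norm. The set $\mathcal V(z)$ consists of the adapted, càdlàg, nondecreasing, $K$-valued processes with $Z_0\ge z$. We set $Z_{0-}=z$.

4. Prices are $P=Rk$, where $k:\mathbb R^{d+1}\to\mathbb R^n$ is the user cost.

**Assumption 2.1.** The coefficients are Lipschitz, $\sigma(x)$ is invertible, and $\sigma_0$ lies between two positive constants. The derivative $\beta_y$ is continuous, and $-\theta\le\beta_y\le0$ for some $\theta\ge0$.

The difference $Y^h-Y$ solves an ordinary differential equation, which gives

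$$
he^{-\theta t}\le Y^h_t-Y_t\le h,\qquad h>0.\tag{2.1}
$$

**Assumption 2.2.** The functions $c$ and $k$ are continuous, and there is a continuous $\rho>0$ such that:

(i) $|c(x,z)|+|k(\xi)|\le\rho(\xi)$ and $|c(x,z)-c(x,q)|\le\rho(\xi)|z-q|$;

(ii) $\rho(\xi)\le\rho(\xi^h)\le e^{Ch}\rho(\xi)$ for $h\ge0$;

(iii) for some $r_0\in(0,r)$ and $p>1$, the variable $\rho^*:=\sup_{t\ge0}e^{-r_0t}\rho(\xi_t)$ is bounded in $L^p$, locally uniformly in $\xi$.

Both assumptions stand throughout the paper. We write $C$ for constants, and $C_\xi$ for constants that are locally bounded in $\xi$. Neither depends on $z$ or on the parameters $h,\lambda,t$ below.

**Remark 2.3.** Suppose that $\rho(\xi_t)$ is a finite sum of geometric Brownian motions. Then (iii) holds as soon as the mean of each of them grows at a rate smaller than $r$.

The Markov property and Fubini's theorem give

$$\mathbb E\int_{[0,\infty)} e^{-rt}P(\xi_t)\cdot dZ_t=\mathbb E\int_0^\infty e^{-rt}k(\xi_t)\cdot(Z_t-z)\,dt.$$

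Hence $V=W-P\cdot z$, where

$$
W(\xi,z):=\inf_{Z\in\mathcal V(z)}\mathcal J(\xi,Z),\qquad \mathcal J(\xi,Z):=\mathbb E\int_0^\infty e^{-rt}g(\xi_t,Z_t)\,dt .
$$

We work with $W$ from now on. Note that $|g|\le C\rho$ and that $g(\xi,\cdot)$ is $2\rho(\xi)$-Lipschitz.

**Lemma 2.4.** *The function $W$ is continuous and nondecreasing in $z$, and $|W|\le CR\rho$. For every $t>0$,*

$$
W(\xi,z)=\inf_{Z\in\mathcal V(z)}\mathbb E\Big[\int_0^te^{-rs}g(\xi_s,Z_s)\,ds+e^{-rt}W(\xi_t,Z_t)\Big].\tag{2.2}
$$

**Proof.** The bound and the monotonicity follow from the definition. Replacing $Z$ by $Z\vee q$ gives $|W(\xi,z)-W(\xi,q)|\le2R\rho(\xi)|z-q|$. By Assumption 2.2(iii) and Vitali's theorem, $\mathcal J(\cdot,Z)$ is continuous uniformly in $Z$. Thus $W$ is continuous.

Conditioning at time $t$ shows that the expectation in (2.2) is at most $\mathcal J(\xi,Z)$. For the other inequality, use the continuity just proved to paste $\varepsilon$-optimal controls over a countable partition of $\mathbb R^{d+1}\times K$. ∎

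## 3 Probabilistic Representation of the Value Function

Let $G$ be Borel with $|G|\le C\rho$, and put $u(\cdot,z)=RG(\cdot,z)$. Suppose that $Z\in\mathcal V(z)$ moves only at deterministic times $t_j\uparrow\infty$. The Markov property, applied between these times, gives

$$
u(\xi,z)=\mathbb E\Big[\int_0^te^{-rs}G(\xi_s,Z_s)\,ds+e^{-rt}u(\xi_t,Z_t)-\sum_{t_j\le t}e^{-rt_j}\big(u(\xi_{t_j},Z_{t_j})-u(\xi_{t_j},Z_{t_j-})\big)\Big].\tag{3.1}
$$

Moreover, $e^{-rt}\mathbb E|u(\xi_t,Z_t)|\to0$ as $t\to\infty$.

A *rule* is a Borel map $m:\mathbb R^{d+1}\times K\to K$ with $m(\xi,z)\ge z$. Let $(T_j)$ be the times of a Poisson clock of rate $\lambda$, independent of $B$. The *Poisson control* $Z^\lambda$ starts at $z$, moves only at these times, and satisfies

$$Z^\lambda_{T_j}=m(\xi_{T_j},Z^\lambda_{T_j-}).$$

It belongs to $\mathcal V(z)$ for each realization of the clock, so (3.1) applies conditionally on the clock. The compensation formula gives

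$$
\mathbb E\int_0^\infty e^{-rt}\rho(\xi_t)\big|m(\xi_t,Z^\lambda_t)-Z^\lambda_t\big|\,dt=\frac1\lambda\,\mathbb E\sum_je^{-rT_j}\rho(\xi_{T_j})|\Delta Z^\lambda_{T_j}|\le\frac{|\bar z|\,\mathbb E\rho^*}{\lambda}.\tag{3.2}
$$

**Lemma 3.1.** *(a) If a rule $m$ solves (1.3), then $|\mathcal J(\xi,Z^\lambda)-w_m(\xi,z)|\le C_\xi/\lambda$, where the cost is also averaged over the clock. In particular $w_m\ge W$.*

*(b) Let $u$ and $G$ be as above. If $u$ is nondecreasing in $z$, and $G(\cdot,z)\le g(\cdot,z)$ a.e. for each $z$, then $u\le W$.*

**Proof.** (a) Apply (3.1) to $w_m$ and $Z^\lambda$. The jump terms vanish by (1.3). Let $t\to\infty$ and use (3.2).

(b) Given $Z\in\mathcal V(z)$, apply (3.1) to the control $t\mapsto Z_{\lfloor Nt\rfloor/N}$. The jumps of $u$ are nonnegative, and $R$ does not charge null sets (Lemma A.1). So $u(\xi,z)$ is at most the cost of this control, which tends to $\mathcal J(\xi,Z)$ as $N\to\infty$. ∎

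For a continuous function $u$ on $\mathbb R^{d+1}\times K$, define

$$
H_u(\xi,z):=\min\big\{g(\xi,q):\ q\in K,\ q\ge z,\ u(\xi,q)\le u(\xi,z)\big\}.
$$

This function is lower semicontinuous. For $u=W$ the minimum is taken over

$$T(\xi,z):=\{q\in K:\ q\ge z,\ W(\xi,q)=W(\xi,z)\},$$

the set of capacities to which the firm can move without loss. Since $W$ is monotone, $q\in T(\xi,z)$ implies $[z,q]\subset T(\xi,z)$.

**Theorem 3.2.** *The function $W$ is the unique continuous solution of*

$$
u(\xi,z)=\mathbb E\int_0^\infty e^{-rt}H_u(\xi_t,z)\,dt,\qquad(\xi,z)\in\mathbb R^{d+1}\times K.\tag{3.3}
$$

*In particular $W(\cdot,z)\in C^1$. Moreover, for each $z$ and a.e. $\xi$,*

$$
H_W(\xi,z)=H_W(\xi,q)\quad\text{for all }q\in T(\xi,z)\cap(z+\mathbb Q^n).\tag{3.4}
$$

**Proof.** We use the notation $A_tu(\xi):=t^{-1}\big(u(\xi)-e^{-rt}\mathbb Eu(\xi_t)\big)$, and we fix $z$.

*Step 1: bounds on $(r-\mathbb L)W$.* Taking $Z\equiv z$ in (2.2) gives

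$$A_tW(\xi,z)\le t^{-1}\mathbb E\int_0^te^{-rs}g(\xi_s,z)\,ds.$$

Taking a $t^2$-optimal control $Z$ in (2.2) gives

$$
A_tW(\xi,z)+t\ge\frac1t\,\mathbb E\int_0^te^{-rs}g(\xi_s,Z_s)\,ds+\frac{e^{-rt}}t\,\mathbb E\big[W(\xi_t,Z_t)-W(\xi_t,z)\big].
$$

The last term is nonnegative. Hence $|A_tW|\le C_\xi$ for $t\le1$, and

$$\mathbb E[W(\xi_t,Z_t)-W(\xi_t,z)]=O(t).$$

By continuity of $W$ and compactness of $K$, the distance from $Z_t$ to $T(\xi,z)$ tends to zero in probability as $t\downarrow0$. For $s\le t$ the distance from $Z_s$ to this set is no larger, because $Z_s\wedge q\in T(\xi,z)$ whenever $q\in T(\xi,z)$. Therefore

$$
H_W(\xi,z)\le\liminf_{t\downarrow0}A_tW(\xi,z)\le\limsup_{t\downarrow0}A_tW(\xi,z)\le g(\xi,z).
$$

Lemma A.1(b) and Fatou's lemma now show that $W(\cdot,z)\in W^{2,l}_{\rm loc}$ for all $l<\infty$. They also show that $G(\cdot,z):=(r-\mathbb L)W(\cdot,z)$ satisfies $H_W\le G\le g$ a.e., and that $W(\cdot,z)=RG(\cdot,z)$.

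*Step 2: identification of $G$.* The first and second derivatives of a $W^{2,l}_{\rm loc}$ function vanish a.e. on its zero set [13, Lemma 7.7]. So, for a.e. $\xi$ and all $q$ in the countable set $T(\xi,z)\cap(z+\mathbb Q^n)$,

$$G(\xi,z)=G(\xi,q)\le g(\xi,q).$$

Every point of $T(\xi,z)$ is a limit from below of such points $q$. Thus $G(\cdot,z)=H_W(\cdot,z)$ a.e. This proves (3.3) and (3.4).

*Step 3: uniqueness.* Let $u$ be a continuous solution, and let $z\le q$. On the open set $O:=\{u(\cdot,z)>u(\cdot,q)\}$, every point admissible for $H_u(\xi,q)$ is admissible for $H_u(\xi,z)$. So $H_u(\cdot,z)\le H_u(\cdot,q)$ on $O$. The strong Markov property at the exit time from $O$ gives $u(\cdot,z)\le u(\cdot,q)$ on $O$. Hence $O$ is empty and $u$ is nondecreasing in $z$.

Since $H_u\le g$, Lemma 3.1(b) gives $u\le W$. Finally, let $m(\xi,z)$ be a Borel selection of the minimizers defining $H_u(\xi,z)$. Then $u=w_m$ and $m$ solves (1.3), so $u\ge W$ by Lemma 3.1(a). ∎

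## 4 Characterization of the Optimal Boundary

From now on we also make the following assumption.

**Assumption 4.1.** (i) The function $c(x,\cdot)$ is strictly decreasing in each coordinate. It is submodular:
$$c(x,z\wedge q)+c(x,z\vee q)\le c(x,z)+c(x,q).$$

(ii) Each $k_i$ has a continuous derivative in $y$, with $0<\partial_yk_i\le\rho$. Moreover $k_i\to0$ as $y\to-\infty$, and $k_i\to\infty$ as $y\to\infty$.

Submodularity says that the goods are complements, and it is no restriction when $n=1$. It holds, for example, for $c=-e^{x_1}\prod_i(1+z_i)^{a_i}$ with arbitrary $a_i>0$. Condition (ii) holds when the $n$ prices are correlated geometric Brownian motions with growth rates below $r$. In that case $Y$ is one logarithmic price, and the logarithmic relative prices are included in $X$.

### 4.1 Smooth pasting implies optimality

A *threshold rule* is a rule $m$ with the following properties.

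- **(M1)** The map $m(\xi,\cdot)$ is nondecreasing, and $m(\xi,m(\xi,z))=m(\xi,z)$.
- **(M2)** The map $y\mapsto m(x,y,z)$ is nonincreasing.
- **(M3)** For each $z$ and a.e. $x$, we have $m(x,y,z)\to\bar z$ as $y\to-\infty$, and $m(x,y,z)=z$ for all large $y$.

By (M1),

$$
m(\xi,q)=m(\xi,z)\qquad\text{whenever }z\le q\le m(\xi,z).\tag{4.1}
$$

Some condition like (M3) is necessary for uniqueness, since the rules $m=z$ and $m=\bar z$ both solve (1.3).

**Proposition 4.2.** *The set $T(\xi,z)$ has a largest element $M(\xi,z)$. The map $M$ is an upper semicontinuous threshold rule. For each $z$,*

$$
g\big(\xi,M(\xi,z)\big)=\min_{q\in[z,M(\xi,z)]}g(\xi,q)=H_W(\xi,z)\qquad\text{for a.e. }\xi.\tag{4.2}
$$

**Proof.** For $h\ge0$, Assumption 4.1 gives

$$g(\xi^h,z\wedge q)+g(\xi,z\vee q)\le g(\xi^h,z)+g(\xi,q).$$

Apply this to the minimum and the maximum of two controls, using (2.1). We obtain

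$$
W(\xi^h,z\wedge q)+W(\xi,z\vee q)\le W(\xi^h,z)+W(\xi,q).\tag{4.3}
$$

Let $a\in T(\xi^h,z)$ and $z'\ge z$. Then $W(\xi^h,a\wedge z')=W(\xi^h,a)$, so (4.3) gives $a\vee z'\in T(\xi,z')$.

Taking $h=0$ and $z'\in T(\xi,z)$ shows that the compact set $T(\xi,z)$ is closed under $\vee$. Hence it equals $[z,M(\xi,z)]$ for some $M$. The general case gives $M(\xi^h,z)\le M(\xi,z')$. Properties (M1) and (M2) follow. Since $T$ has a closed graph, $M$ is upper semicontinuous.

For $q\in T(\xi,z)$ we have $H_W(\xi,q)=\min_{[q,M(\xi,z)]}g(\xi,\cdot)$. Letting $q\uparrow M(\xi,z)$ in (3.4) proves (4.2). In particular $W=w_M$.

It remains to prove (M3). By (4.2), a.e.,

$$k(\xi)\cdot(M-z)\le c(x,z)-c(x,M)\le\rho(x,0)|M-z|.$$

So, for a.e. $x$, we have $M=z$ when $y$ is large. Next, $W(\xi,\bar z)\ge w_M(\xi,z)$ reads

$$
\mathbb E\int_0^\infty e^{-rt}\big(c(X_t,M(\xi_t,z))-c(X_t,\bar z)\big)dt\le|\bar z|\,R|k|(\xi).
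$$

Let $y\to-\infty$. By (2.1) and dominated convergence, the limit $M_-(x):=\lim_{y\to-\infty}M(x,y,z)$ satisfies $R[c(\cdot,M_-)-c(\cdot,\bar z)]=0$. As $c$ is strictly decreasing, $M_-=\bar z$ a.e. ∎

The following is our main result.

**Theorem 4.3.** *The rule $M$ solves (1.3), and $W=w_M$. Conversely, let $m$ be any threshold rule that solves (1.3). Then $w_m=W$, and $m(\cdot,z)=M(\cdot,z)$ a.e. for every $z$.*

The proof relies on an envelope formula: to first order, a change in the initial price affects $w_m$ only through the user cost.

**Lemma 4.4.** *Let $m$ be a threshold rule that solves (1.3), and put $w=w_m$. For $h\in(0,1]$, let $Z$ be the Poisson control of rate $\lambda=h^{-2}$ that starts at $z$ and is driven by $\xi^h_t$. Then, for $t\in(0,\infty]$,*

$$
w(\xi^h,z)-w(\xi,z)=\mathbb E\Big[\int_0^te^{-rs}\big(k(\xi^h_s)-k(\xi_s)\big)\cdot Z_s\,ds+e^{-rt}\big(w(\xi^h_t,Z_t)-w(\xi_t,Z_t)\big)\Big]+\varepsilon,\tag{4.4}
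$$

*where $|\varepsilon|\le C_\xi h^{3/2}$. The terminal term is omitted when $t=\infty$.*

**Proof.** *Step 1: reduction to an error estimate.* We have $q\le m(\xi^h_s,q)\le m(\xi_s,q)$ for every $q$. By (4.1) and (1.3), the jumps of $Z$ therefore change neither $w(\xi^h_s,\cdot)$ nor $w(\xi_s,\cdot)$.

Write (3.1) for both processes with this same $Z$, and subtract. This gives (4.4) with $|\varepsilon|\le4I$, where

$$
I:=\int_0^\infty e^{-rt}\,\mathbb E\big[\rho(\xi^h_t)\,|m(\xi_t,Z_t)-Z_t|\big]\,dt.
$$

Estimate (3.2) does not apply to $I$, because the rule is evaluated at a lower price than the one that drives $Z$. We correct this by shifting the noise.

*Step 2: the shift.* Put $\delta=h^2$. The times $t\le\delta$ contribute at most $C_\xi h^2$ to $I$. Fix $t>\delta$ and set $a:=e^\theta/(h\inf\sigma_0)$. On $[0,t]$, replace $B^0_s$ by

$$B^0_s-a(s-t+\delta)^+,$$

and leave $B'$ and the clock unchanged. A tilde marks the processes computed with this noise.

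The process $X$ is unaffected. The difference $\Delta:=Y^h-\tilde Y^h$ vanishes up to time $t-\delta$. After that time it satisfies

$$a\sigma_0(X)-\theta|\Delta|\le\dot\Delta\le a\sigma_0(X)+\theta\Delta^-.$$

Hence $\Delta\ge0$ and $h\le\Delta_t\le Ch$. In view of (2.1), $\tilde Y^h_t\le Y_t$. By (M1), (M2) and induction over the clock times, $\tilde Z\ge Z$ on $[0,t]$, with equality up to time $t-\delta$. Consequently,

$$
0\le m(\xi_t,Z_t)-Z_t\le m(\tilde\xi^h_t,\tilde Z_t)-\tilde Z_{t-\delta},\qquad\rho(\xi^h_t)\le C\rho(\tilde\xi^h_t).
$$

Put $\Theta_t:=|m(\xi^h_t,Z_t)-Z_{t-\delta}|$. The Cameron–Martin formula gives

$$
\mathbb E\big[\rho(\xi^h_t)|m(\xi_t,Z_t)-Z_t|\big]\le C\,\mathbb E\big[\mathcal E\,\rho(\xi^h_t)\,\Theta_t\big],\qquad\mathcal E:=e^{-a(B^0_t-B^0_{t-\delta})-a^2\delta/2}.
$$

*Step 3: conclusion.* The number $a^2\delta$ does not depend on $h$, so every moment of $\mathcal E$ is bounded. We have $\mathcal E\le h^{-1/2}+h^2\mathcal E^5$ and $\Theta_t\le|\bar z|$. Hölder's inequality then yields

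$$
\mathbb E\big[\mathcal E\rho(\xi^h_t)\Theta_t\big]\le h^{-1/2}\,\mathbb E\big[\rho(\xi^h_t)\Theta_t\big]+C_\xi h^2e^{r_0t}.
$$

Now

$$\Theta_t=|m(\xi^h_t,Z_t)-Z_t|+|Z_t-Z_{t-\delta}|.$$

The first term is controlled by (3.2). The second satisfies $\int_\delta^\infty|Z_t-Z_{t-\delta}|\,dt\le|\bar z|\delta$ pathwise. Thus

$$\int_\delta^\infty e^{-rt}\,\mathbb E[\rho(\xi^h_t)\Theta_t]\,dt\le C_\xi h^2,$$

and $I\le C_\xi h^{3/2}$. ∎

**Proof of Theorem 4.3.** The first claim follows from Proposition 4.2 and Theorem 3.2. Let $m$ be a threshold rule that solves (1.3), and put $w=w_m$. Lemma 3.1(a) gives $w\ge W$. We shall verify the two hypotheses of Lemma 3.1(b).

We use the following elementary fact. If $f(y+h)-f(y)\ge-Ch^{3/2}$ for $h\in(0,1]$, locally uniformly in $y$, then $f$ is nondecreasing. To see this, sum over a partition and refine it.

*Step 1: $w$ is nondecreasing in $z$.* Let $z\le q$ and $D:=w(\cdot,q)-w(\cdot,z)$. By (M1), the Poisson controls started at $z$ and $q$ with the same clock are ordered. Subtracting the two instances of (4.4) with $t=\infty$ gives

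$$D(\xi^h)-D(\xi)\ge-C_\xi h^{3/2}.$$

So $D$ is nondecreasing in $y$. Also

$$
|D(\xi)|\le2\,\mathbb E\int_0^\infty e^{-rt}\rho(\xi_t)\,|\bar z-m(\xi_t,z)|\,dt.
$$

By (M3), (2.1) and dominated convergence, this tends to zero as $y\to-\infty$. Hence $D\ge0$.

*Step 2: $g(\cdot,m(\cdot,z))\le g(\cdot,z)$ a.e.* By Step 1, the difference $w(\xi^h_t,q)-w(\xi_t,q)$ is nondecreasing in $q$. So the expectation in (4.4) can only decrease if $Z$ is replaced by the constant $z$.

Put $f:=g(\cdot,m(\cdot,z))-g(\cdot,z)$ and $v:=Rf$. The resulting inequality is

$$
tA_tv(\xi^h)-tA_tv(\xi)\ge-C_\xi h^{3/2}.
$$

Thus $A_tv$ is nondecreasing in $y$ for each $t$. By Lemma A.1, $A_tv\to f$ weakly as $t\downarrow0$. Hence, for a.e. $\xi$, we have $f(\xi)\le f(\xi^N)$ for all $N\in\mathbb N$. By (M3), the right-hand side is zero for large $N$. So $f\le0$ a.e.

Lemma 3.1(b) now gives $w=W$.

*Step 3: $m=M$ a.e.* Equation (1.3) says that $m(\xi,z)\in T(\xi,z)$, so $m\le M$. Since $w_m=w_M$, we also have $g(\xi,m)=g(\xi,M)$ for a.e. $\xi$.

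Fix $z$ and $x$, and drop them from the notation. Take $y<y'$ at which this equality and (4.2) hold, and put $q=m(y)$ and $M'=M(y')$. The point $q$ minimizes $g(y,\cdot)$ on $[z,M(y)]$, and this set contains $q\vee M'$. Submodularity therefore gives

$$g(y,q\wedge M')\le g(y,M').$$

If $q\wedge M'\neq M'$, then the strict monotonicity of $k$ gives $g(y',q\wedge M')<g(y',M')$. This contradicts (4.2). Therefore

$$M(y')\le m(y)\le M(y).$$

Let $y'\downarrow y$. A monotone function has only countably many discontinuities, so $m=M$ a.e. ∎

**Remark 4.5.** Equation (1.3) needs to be imposed only on boundaries. For $z\le q$, let $S:=\{\xi:m(\xi,z)\ge q\}$. By (4.1), the continuous function $w_m(\cdot,q)-w_m(\cdot,z)$ is the potential of a function that vanishes on $S$. By the strong Markov property, it vanishes on $S$ if and only if it vanishes on $\partial S$.

### 4.2 The boundary surface

We now specialize to one good and correlated geometric Brownian factors, written in logarithmic coordinates.

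**Assumption 4.6.** We have $n=1$, and the coefficients $\mu,\sigma,\beta,\gamma,\sigma_0$ are constant. The price is $P=e^y$, so that
$$k=\kappa e^y,\qquad \kappa:=r-\beta-\tfrac12(|\gamma|^2+\sigma_0^2)>0.$$
The cost is $c(x,z)=-\int_0^z\pi(x,q)\,dq$, where $\pi>0$ and $\log\pi$ is $\Lambda$-Lipschitz. Assumption 2.2 holds with $\rho=C(1+e^y+\pi(x,0))$.

The marginal profit $\pi$ need not be monotone in any variable. Put

$$F(\xi,z):=\kappa e^y-\pi(x,z),$$

and let $\Gamma$ be the Green kernel, so that $Rf(\xi)=\int\Gamma(\xi'-\xi)f(\xi')\,d\xi'$.

Every Lipschitz function $b:\mathbb R^d\times[0,\bar z]\to\mathbb R$ defines a threshold rule

$$
m_b(\xi,z):=\inf\{q\in[z,\bar z]:\ b(x,q)<y\},\qquad\inf\emptyset:=\bar z.
$$

This rule invests until the surface $b$ drops below the current logarithmic price. The surface is repelling where it increases in $z$, since the target is then at a positive distance. The cost rate saved by the jump is

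$$
\psi_b(x,z):=-\int_z^{m_b(x,b(x,z),z)}F\big(x,b(x,z),q\big)\,dq.
$$

Finally, with $\partial_zb:=0$ where this derivative does not exist, define

$$
\begin{aligned}
p_b(\xi,z):={}&\int_{\{y'>b(x',z)\}}\Gamma(\xi'-\xi)\,F(\xi',z)\,d\xi'\\
&-\int_{\mathbb R^d}\Gamma\big((x',b(x',z))-\xi\big)\,\psi_b(x',z)\,\big(\partial_zb(x',z)\big)^+dx'.
\end{aligned}\tag{4.5}
$$

**Theorem 4.7.** *Under Assumption 4.6 there is a $\Lambda$-Lipschitz function $b^*$ such that $M=m_{b^*}$. It is the only Lipschitz function $b$ such that, for a.e. $z\in[0,\bar z]$,*

$$
p_b\big(x,b(x,z),z\big)=0\qquad\text{for all }x\in\mathbb R^d.\tag{4.6}
$$

*If $\tilde b^*$ corresponds to another marginal profit $\tilde\pi$, then $\|b^*-\tilde b^*\|_\infty\le\|\log\pi-\log\tilde\pi\|_\infty$.*

**Proof.** *Step 1: Lipschitz continuity.* For $z<\bar z$, set

$$b^*(x,z):=\sup\{y:M(x,y,z)>z\}.$$

Substitute $Z=z+(\bar z-z)U$. Up to an additive term and a positive factor, the problem started at $(\xi,z)$ becomes a problem for $U\in[0,1]$ with marginal cost

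$$F_t(u):=F\big(\xi_t,z+u(\bar z-z)\big).$$

Let $\omega(u)$ be its value when $U$ starts at $u$. Then $M(\xi,z)>z$ if and only if $\omega(u)=\omega(0)$ for some $u>0$.

Let $F'_t$ and $\omega'$ correspond to the starting point $(x',y+\delta,z')$, where $\delta:=\Lambda|(x-x',z-z')|$. The coefficients are constant and $\log\pi$ is $\Lambda$-Lipschitz. Hence $F'_t(u)\ge e^\delta F_t(u)$ for all $t$ and $u$. The exchange argument used for (4.3) gives

$$
\omega'(u)-\omega'(0)\ge e^\delta\big(\omega(u)-\omega(0)\big)\ge0.
$$

So $M(x',y+\delta,z')>z'$ implies $M(x,y,z)>z$. This means that $b^*(x',z')\le b^*(x,z)+\delta$.

By (M3), $b^*$ is finite at some point. It is therefore finite and $\Lambda$-Lipschitz everywhere, and it extends to $z=\bar z$. The same comparison, with $\delta=\|\log\pi-\log\tilde\pi\|_\infty$, proves the stability estimate.

*Step 2: $M=m_{b^*}$.* If $z\le q<M(\xi,z)$, then $M(\xi,q)>q$, so $y\le b^*(x,q)$. Hence $M\le m_{b^*}$.

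For the converse, let $y'<y$ and $q:=M(x,y',z)$. If $q<\bar z$, then $M(x,y',q)=q$, so $b^*(x,q)\le y'<y$. In all cases $m_{b^*}(\xi,z)\le q$. Let $y'\uparrow y$ and use the upper semicontinuity of $M$.

*Step 3: $p_b$ is the derivative of $w_{m_b}$.* Let $b$ be Lipschitz, and fix $z_1<z_2$ and $x'$. For a.e. $y'$, the equation $b(x',z)=y'$ has finitely many solutions $z$, none equal to $z_1$, $z_2$ or $\bar z$, and $\partial_zb$ exists and is nonzero at each of them.

For such $\xi'=(x',y')$, consider the function $z\mapsto g(\xi',m_b(\xi',z))$. It has derivative $F(\xi',z)$ where $b<y'$, and it is locally constant where $b>y'$. It is continuous at the downcrossings of the level $y'$, and it jumps by $-\psi_b(x',z)$ at the upcrossings. Its increment over $[z_1,z_2]$ is therefore

$$
\int_{z_1}^{z_2}F(\xi',z)\,\mathbf 1_{\{y'>b(x',z)\}}\,dz-\sum_{\substack{z\in(z_1,z_2):\ b(x',z)=y'\\ \partial_zb(x',z)>0}}\psi_b(x',z).
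$$

Multiply by $\Gamma(\xi'-\xi)$ and integrate in $\xi'$. The area formula turns the $y'$-integral of the sum into an integral against $(\partial_zb)^+dz$. Since $|\psi_b(x,z)|\le C\rho(x,b(x,z))$, Lemma A.2 justifies Fubini's theorem. We obtain

$$
w_{m_b}(\xi,z_2)-w_{m_b}(\xi,z_1)=\int_{z_1}^{z_2}p_b(\xi,z)\,dz.\tag{4.7}
$$

By Lemmas A.1 and A.2, the function $p_b(\cdot,z)$ is continuous and bounded by $CR\rho$. It solves $(r-\mathbb L)p_b=0$ in the open set $O_z:=\{y<b(x,z)\}$.

*Step 4: $b^*$ solves (4.6).* Take $b=b^*$. For each $\xi$, the function $W(\xi,\cdot)$ is constant on every interval on which $b^*(x,\cdot)>y$. By (4.7), $p_{b^*}(\xi,z)=0$ for a.e. $z$ such that $\xi\in O_z$.

Let $\xi$ range over a countable dense set. For a.e. $z$, the function $p_{b^*}(\cdot,z)$ then vanishes on a dense subset of $O_z$. By continuity it vanishes on the closure of $O_z$, which gives (4.6).

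*Step 5: uniqueness.* Let $b$ solve (4.6), and fix $z$ for which the equation holds. Up to the exit time from $O_z$, the process $e^{-rt}p_b(\xi_t,z)$ is a local martingale. It is dominated by $Ce^{-rt}R\rho(\xi_t)$, which is of class (D) and tends to zero. Optional stopping gives $p_b(\cdot,z)=0$ on $\{y\le b(x,z)\}$.

We have $y\le b(x,q)$ for all $q\in[z,m_b(\xi,z))$. So (4.7) shows that $m_b$ solves (1.3). By Theorem 4.3, $m_b(\cdot,z)=m_{b^*}(\cdot,z)$ a.e. for each $z$.

Suppose that $b(x,z)\ne b^*(x,z)$ for some $x$ and some $z<\bar z$. On the nonempty open set between the two graphs at level $z$, exactly one of the two rules equals $z$. This is a contradiction, so $b=b^*$. ∎

**Remark 4.8.** If $b$ is nonincreasing in $z$, the second integral in (4.5) vanishes. Then (4.6) is the Fredholm equation of [6], one for each $z$. In general the second integral contains $\partial_zb$, and through $\psi_b$ it couples the level $z$ to the higher level reached by the jump. Up to a term that does not depend on the boundary, (4.7) gives the marginal value of capacity:
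$$V_z+P=p_{b^*}\qquad\text{for a.e. } z.$$
The single-layer term is thus the exact correction to the formula that holds in the convex case.

## 5 The Optimal Control

We return to the general setting of Assumptions 2.1, 2.2 and 4.1. The optimal control is the smallest process that keeps capacity at its own target.

**Theorem 5.1.** *For every $(\xi,z)$, problem (1.1) has exactly one optimal control $Z^*$. It is the smallest $Z\in\mathcal V(z)$ such that*

$$
M(\xi_t,Z_t)=Z_t\qquad\text{a.s., for every }t\ge0.\tag{5.1}
$$

**Proof.** *Step 1: uniqueness.* Let $Z$ be optimal. Then $\mathcal J(\xi^h,Z)\ge W(\xi^h,z)$ for all real $h$, with equality at $h=0$. Both sides are differentiable at $h=0$: the left by dominated convergence, and the right by Theorem 3.2. Hence

$$
\partial_yW(\xi,z)=\mathbb E\int_0^\infty e^{-rt}\,e^{\int_0^t\beta_y(\xi_s)ds}\;\partial_yk(\xi_t)\cdot Z_t\,dt.\tag{5.2}
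$$

If $Z$ and $Z'$ are optimal, then so are $Z\wedge Z'$ and $Z\vee Z'$, by submodularity. Both satisfy (5.2), and $\partial_yk_i>0$. They therefore coincide.

*Step 2: existence.* For $N\in\mathbb N$, let $Z^N$ be the Poisson control of the rule $M$, whose clock is the superposition of the first $N$ of a sequence of independent unit-rate clocks. By (M1), $Z^N$ increases with $N$. Let $Z^\infty$ be the right-continuous version of the limit.

By Lemma 3.1(a) and dominated convergence, the cost of $Z^\infty$, averaged over the clocks, equals $W(\xi,z)$. Each realization of the clocks gives an element of $\mathcal V(z)$, whose cost is at least $W(\xi,z)$. So almost every realization gives an optimal control. By Step 1, they all give the same control $Z^*$.

*Step 3: $Z^*$ satisfies (5.1).* Fix $t$. Follow $Z^*$ before time $t$, jump to $M(\xi_t,Z^*_t)$ at time $t$, and use the Poisson control of rate $N$ afterwards. The jump does not change $W$. So, as $N\to\infty$, the averaged cost tends to

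$$
\mathbb E\Big[\int_0^te^{-rs}g(\xi_s,Z^*_s)\,ds+e^{-rt}W(\xi_t,Z^*_t)\Big]\le\mathcal J(\xi,Z^*).
$$

As in Step 2, the increasing limit of these controls is optimal, and so it equals $Z^*$. Hence $Z^*_t\ge M(\xi_t,Z^*_t)$, which proves (5.1).

*Step 4: minimality.* Let $Z\in\mathcal V(z)$ satisfy (5.1). The clocks are independent of $B$, so (5.1) holds a.s. at all clock times. Induction and (M1) give $Z^N\le Z$. Hence $Z^*\le Z$. ∎

Suppose that $M(\xi,z)=z\vee z^*(\xi)$ for a continuous function $z^*$. Theorem 5.1 then gives the familiar formula $Z^*_t=z\vee\sup_{s\le t}z^*(\xi_s)$.

The right-hand side of (5.2) involves the optimal policy but not the running cost. This yields a converse to Theorem 4.3.

**Corollary 5.2.** *Fix the diffusion, the discount rate and the prices. If two running costs $c$ and $\tilde c$ have the same optimal rule $M$, then $c-\tilde c$ does not depend on $z$. In particular, under Assumption 4.6 the surface $b^*$ determines $\pi$.*

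**Proof.** By Theorem 5.1 the two problems have the same optimal controls. By (5.2), $W-\tilde W$ does not depend on $y$. With $f:=c-\tilde c$, Theorem 4.3 gives

$$
(W-\tilde W)(\xi,z)=\mathbb E\int_0^\infty e^{-rt}f\big(X_t,M(\xi_t,z)\big)\,dt.
$$

Let $y\to\infty$, and then let $y\to-\infty$. By (M3) and dominated convergence, $Rf(\cdot,z)=Rf(\cdot,\bar z)$. Lemma A.1 and the continuity of $f$ give $f(\cdot,z)=f(\cdot,\bar z)$. ∎

## A Appendix

### A.1 The resolvent

**Lemma A.1.** *(a) Let $f$ be Borel, with $f$ and $R|f|$ locally bounded. Then $Rf\in W^{2,l}_{\rm loc}$ for every $l<\infty$, hence $Rf\in C^1$, and $(r-\mathbb L)Rf=f$ a.e. Moreover, $Rf=0$ if and only if $f=0$ a.e.*

*(b) Let $u$ be continuous, with $|u|\le CR\rho$ and $|A_tu|\le C_\xi$ for $t\le1$. Then, for $1<l<\infty$, we have $u\in W^{2,l}_{\rm loc}$, and $A_tu\to(r-\mathbb L)u$ weakly in $L^l_{\rm loc}$ as $t\downarrow0$. If also $|(r-\mathbb L)u|\le C\rho$ a.e., then $u=R(r-\mathbb L)u$.*

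**Proof.** (a) The operator $\mathbb L$ is locally uniformly elliptic, with locally Lipschitz coefficients. Let $\tau$ be the exit time from a ball. On this ball,

$$
Rf(\xi)=\mathbb E\int_0^\tau e^{-rt}f(\xi_t)\,dt+\mathbb E\big[e^{-r\tau}Rf(\xi_\tau)\big].
$$

By the Itô–Krylov formula [17, Ch. 2, Sec. 10], the first term is the $W^{2,l}$ solution of $(r-\mathbb L)u=f$ with zero boundary values [13, Th. 9.15].

The second term solves the homogeneous equation. For continuous boundary values this follows from [13, Cor. 9.18]. It extends to bounded Borel values by a monotone class argument and the interior estimate [13, Th. 9.11]. Finally, $R$ does not charge null sets, by Krylov's estimate.

(b) Assumption 2.2(iii) shows that $RR\rho$ is locally bounded. Therefore

$$
RA_tu(\xi)=\frac1t\int_0^te^{-rs}\,\mathbb Eu(\xi_s)\,ds.
$$

These functions are bounded by $CR\rho$ and converge pointwise to $u$. By (a) and [13, Th. 9.11], they are bounded in $W^{2,l}_{\rm loc}$. They therefore converge weakly to $u$ in that space. Applying $r-\mathbb L$ gives the first claim.

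For the second claim, apply the Itô–Krylov formula up to the exit times $\tau_N$ from balls of radius $N$. The boundary term satisfies

$$\mathbb E\big[e^{-r\tau_N}|u(\xi_{\tau_N})|\big]\le C\,\mathbb E\int_{\tau_N}^\infty e^{-rt}\rho(\xi_t)\,dt\to0.\qquad∎$$

### A.2 Single-layer potentials

**Lemma A.2.** *Let Assumption 4.6 hold. Let $b:\mathbb R^d\to\mathbb R$ be continuous, and let $\phi$ be Borel with $|\phi(x)|\le\rho(x,b(x))$. Then*

$$
u(\xi):=\int_{\mathbb R^d}\Gamma\big((x',b(x'))-\xi\big)\,\phi(x')\,dx'
$$

*is continuous and solves $(r-\mathbb L)u=0$ off the graph of $b$. Moreover $|u|\le CR\rho$, with $C$ independent of $b$.*

**Proof.** Near the origin of $\mathbb R^{d+1}$ we have $\Gamma(\zeta)\le C|\zeta|^{1/2-d}$. Away from the origin, $\Gamma$ is a positive solution of an elliptic equation with constant coefficients. Harnack's inequality gives

$$\Gamma(\zeta)\le C\Gamma(\zeta')\qquad\text{for }|\zeta|\ge2,\ |\zeta-\zeta'|\le1.$$

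Also, $\log\rho$ is Lipschitz, so $\rho\le CR\rho$.

The points of the graph within distance $2$ of $\xi$ contribute at most

$$C\rho(\xi)\int_{|x'-x|\le2}|x'-x|^{1/2-d}\,dx'\le CR\rho(\xi).$$

At every other point, the integrand is at most $C$ times the average of $\Gamma(\cdot-\xi)\rho$ over the vertical unit segment above that point. These points therefore contribute at most $CR\rho(\xi)$.

The same bounds show that the integrands are uniformly integrable as $\xi$ varies locally, which gives continuity. Together with interior estimates for $\Gamma$, they justify differentiation under the integral sign off the graph. ∎
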